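\documentclass[11pt,a4paper]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\PP}{\vec{P}_3}

\begin{document}

\title{\bf\Large On the inducibility of the directed path on three vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In 2005 Thomass\'e conjectured that an oriented graph on $n$ vertices has at most $(n^3-n)/15$ induced directed paths on three vertices. We prove this for all oriented graphs without directed triangles, and show that among them equality holds only for the iterated blow-ups of the directed four-cycle. For arbitrary oriented graphs we prove the conjecture up to a factor smaller than $1.007$. This places the inducibility of the path between $0.4$ and $0.4028$, improving the upper bound $0.4446$ obtained by flag algebras. The proof is short and uses no computation.
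\end{abstract}

\section{Introduction}

How many induced copies of a fixed graph can a graph on $n$ vertices contain? Pippenger and Golumbic~\cite{PG}, who raised this question, observed that iterated blow-ups give a general lower bound. Showing that such a recursive construction is optimal for a specific small graph is usually difficult. The proofs for the five-cycle~\cite{BHLP} and for the rainbow triangle~\cite{BHLPVY}, for example, combine computer calculations with stability arguments.

We study the question for \emph{oriented graphs}, that is, digraphs without loops in which any two vertices are joined by at most one arc. For an oriented graph $H$, let $i(H,n)$ be the maximum, over oriented graphs on $n$ vertices, of the proportion of $|V(H)|$-element vertex sets that induce a copy of $H$. This quantity is non-increasing in $n$, and its limit $i(H)$ is the \emph{inducibility} of $H$.

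Much attention has gone to the oriented stars $S_{k,\ell}$, whose center has out-degree $k$ and in-degree $\ell$. Falgas-Ravry and Vaughan~\cite{FV} and Huang~\cite{Huang} settled the case $k\ell=0$, and Hu, Ma, Norin and Wu~\cite{HMNW} settled the other stars with $k+\ell\geq 6$. The latter authors conjecture that their formula holds whenever $k,\ell\geq 1$, with a single exception: the directed path $\PP=S_{1,1}$. This exception is the subject of an older problem, which Thomass\'e posed in 2005 in connection with the Caccetta--H\"aggkvist conjecture (see~\cite[Conjecture 6.32]{Sul} and~\cite{SS}). Let $p(G)$ denote the number of induced copies of $\PP$ in $G$.

\begin{conj}[Thomass\'e]\label{conj}
Every oriented graph $G$ on $n$ vertices satisfies $p(G)\leq (n^3-n)/15$.
\end{conj}

The bound is attained by the iterated blow-ups $G_j$ of the directed four-cycle. Here $G_0$ is a single vertex, and $G_{j+1}$ consists of four disjoint copies of $G_j$, arranged cyclically, with all arcs from each copy to the next. Thus $i(\PP)\geq 2/5$, and the conjecture predicts equality.

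Bondy proved that $i(\PP)\leq 12/25$. His argument appears in a paper of Seymour and Sullivan~\cite{SS}, who also proved that $p(G)\le n^3/16$ for circular interval digraphs. Sperfeld~\cite{Spe} obtained $i(\PP)\leq 0.4446$ using Razborov's flag algebras~\cite{Raz}. According to~\cite{CLP}, Hladk\'y, Kr\'al' and Norin announced that $i(\PP)=2/5$. To our knowledge no proof has appeared, and the later paper~\cite{HMNW} records the statement as a conjecture.

Our main result proves Conjecture~\ref{conj}, for every $n$, in the class of oriented graphs with no directed triangle. This is the class studied in the triangle case of the Caccetta--H\"aggkvist conjecture, and it contains the graphs $G_j$. In fact only some directed triangles have to be excluded. In a directed triangle $z\to r\to y\to z$, call the arc $zr$ \emph{bypassed} if some vertex $x$ non-adjacent to $y$ satisfies $z\to x\to r$. Call the triangle \emph{surrounded} if all three of its arcs are bypassed.

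\begin{thm}\label{t:main}
Let $G$ be an oriented graph on $n\geq 1$ vertices with $t^*$ surrounded directed triangles. Then
$$p(G)\leq \frac{n^3-n}{15}+\frac45\,t^*.$$
In particular, Conjecture~\ref{conj} holds if $t^*=0$, and so if $G$ has no directed triangle. When $t^*=0$, equality holds if and only if $G$ is isomorphic to $G_j$ for some $j\geq 0$.
\end{thm}

We do not prove Conjecture~\ref{conj} in full. With no assumption on $G$, our argument gives $10+2\sqrt6=14.898\ldots$ in place of $15$.

\begin{thm}\label{t:general}
Every oriented graph $G$ on $n$ vertices satisfies $p(G)\leq (n^3-n)/(10+2\sqrt 6)$. Consequently,
$$\frac25\leq i(\PP)\leq \frac{3}{5+\sqrt6}<0.4028.$$
Moreover, Conjecture~\ref{conj} holds if $G$ has at least $(n^3-n)/360$ directed triangles.
\end{thm}

Section~\ref{s:pre} describes the idea of the proof and introduces the random tournament on which it rests. In Section~\ref{s:lower} we check the construction and deduce all the upper bounds from a single inequality, Lemma~\ref{l:main}, which is proved in Section~\ref{s:upper}. Section~\ref{s:equality} treats the case of equality, and Section~\ref{s:remarks} discusses what is left open.

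\section{Preliminaries}\label{s:pre}

\subsection{Proof outline}

The proofs in~\cite{BHLP,BHLPVY} first recover the top level of the iterated blow-up approximately, then make it exact, and then recurse. We never look for a partition of the vertex set. Instead we use weights that are normalized separately at each non-adjacent pair, so that one inequality is tight at all levels of the recursion at once. There are three steps.

\begin{itemize}
\item {\bf Completing $G$ to a tournament.} A tournament has at most $(n^3-n)/24$ directed triangles~\cite{KB}, and $\frac1{24}=\frac58\cdot\frac1{15}$. So it would suffice to complete $G$ to a tournament with $\frac58p(G)$ directed triangles. Each non-adjacent pair chooses at random one of the induced paths joining it, and is oriented so as to close that path. On average at least half of the induced paths are closed.

\item {\bf Triples with at most one arc.} The missing $\frac18p(G)$ comes from triples that span at most one arc of $G$, together with a variance term. We bound this contribution from below by a sum of squares. An independent triple appears in the sum three times, once for each of its vertices. The key point is that these three terms are probabilities of disjoint events.

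\item {\bf Exchanging the diagonals of a four-cycle.} The quantities being squared are weighted counts of directed four-cycles. The weight of a cycle is determined by one of its diagonals, and we apply the Cauchy--Schwarz inequality after grouping the cycles by the other. Directed triangles enter when this second diagonal is an arc.
\end{itemize}

The bound for tournaments comes from a sum of squared differences between out-degrees and in-degrees, and such a sum is also an ingredient of Bondy's proof~\cite{SS}. Weights that are reciprocals of numbers of available choices were used for inducibility problems in~\cite{PG,KNV}.

\subsection{Notation}

Let $G$ be an oriented graph on $n$ vertices. We write $u\to v$ if $uv$ is an arc of $G$, and $A\to B$ if $a\to b$ for all $a\in A$ and $b\in B$. A \emph{non-edge} is an unordered pair of distinct non-adjacent vertices. A \emph{$2$-path} is a sequence $(u,w,v)$ with $u\to w\to v$. Its \emph{ends} $u$ and $v$ are distinct, and they may be adjacent. A set of three vertices is \emph{sparse} if it spans at most one arc.

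We write $p=p(G)$, and let $t$ be the number of directed triangles of $G$. Let $b$ be the number of pairs consisting of a directed triangle and an arc that is bypassed in it. Then
\begin{equation}\label{e:b}
b\leq 2t+t^*\leq 3t.
\end{equation}

For distinct vertices $u,v$, let
$$M(u,v)=\{w: u\to w\to v\},\qquad m(u,v)=|M(u,v)|.$$
The sets $M(u,v)$ and $M(v,u)$ are disjoint. For the unordered pair $e=\{u,v\}$, also written $uv$, put
$$W(e)=M(u,v)\cup M(v,u),\qquad d(e)=|W(e)|,\qquad \sigma(e)=\frac{4\,m(u,v)\,m(v,u)}{d(e)},$$
where $\sigma(e)=0$ if $d(e)=0$. Note that $\sigma(e)\leq d(e)$, with equality if and only if $m(u,v)=m(v,u)$. Every induced copy of $\PP$ contains exactly one non-edge, so
\begin{equation}\label{e:S}
S:=\sum_{e\text{ non-edge}}\sigma(e)\;\leq\sum_{e\text{ non-edge}}d(e)=p.
\end{equation}

\subsection{A random tournament}

We extend $G$ to a random tournament $\T$, treating the non-edges independently. A non-edge $e=xy$ with $d(e)>0$ chooses a \emph{witness} uniformly at random from $W(e)$. It is oriented from $y$ to $x$ if the witness lies in $M(x,y)$, and from $x$ to $y$ if the witness lies in $M(y,x)$. Thus $e$ and its witness form a directed triangle of $\T$. A non-edge with $d(e)=0$ is oriented by a fair coin.

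Let $v(e)$ be the product of the probabilities of the two orientations of the non-edge $e=xy$. That is,
\begin{equation}\label{e:v}
v(e)=\frac{m(x,y)\,m(y,x)}{d(e)^2}\quad\text{if }d(e)>0,\qquad\text{and}\qquad v(e)=\frac14\quad\text{if }d(e)=0.
\end{equation}
For a sparse triple $\tau$, let $c(\tau)$ be the probability that $\tau$ spans a directed triangle of $\T$. Finally, let
$$\Phi=\sum_{e\text{ non-edge}}v(e)+\sum_{\tau\text{ sparse}}c(\tau).$$

\subsection{Basic inequalities}

The first lemma is the classical count of Kendall and Babington Smith~\cite{KB}.

\begin{lem}\label{l:KB}
A tournament with out-degrees $k_1,\ldots,k_n$ has exactly
$$\frac{n^3-n}{24}-\frac12\sum_{i=1}^n\Big(k_i-\frac{n-1}{2}\Big)^2$$
directed triangles.
\end{lem}

\begin{proof}
A triple that is not a directed triangle has exactly one vertex dominating the other two. So there are $\binom n3-\sum_i\binom{k_i}{2}$ directed triangles, and the formula follows from $\sum_i k_i=\binom n2$.
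\end{proof}

\begin{lem}\label{l:square}
For real numbers $s_1,\ldots,s_k$ and $\lambda$ we have $\sum_i s_i^2\geq 2\lambda\sum_i s_i-k\lambda^2$, with equality if and only if every $s_i$ equals $\lambda$.
\end{lem}

\begin{proof}
The difference of the two sides is $\sum_i(s_i-\lambda)^2$.
\end{proof}

\section{Lower bound and the main lemma}\label{s:lower}

We start with the known computation for the extremal examples (see~\cite{SS}).

\begin{lem}\label{l:lower}
Suppose that $V(G)$ is partitioned into sets $V_1,V_2,V_3,V_4$ of size $k$ such that $V_1\to V_2\to V_3\to V_4\to V_1$ and there are no other arcs between different parts. Then
\begin{equation}\label{e:rec}
\frac{n^3-n}{15}-p(G)=\sum_{i=1}^4\left(\frac{k^3-k}{15}-p(G[V_i])\right).
\end{equation}
In particular, $p(G_j)=(n^3-n)/15$ for $n=4^j$. Also, $G_j$ has no directed triangle.
\end{lem}

\begin{proof}
Any three vertices from three different parts induce $\PP$. Each vertex of $\PP$ relates differently to the other two, so no copy has exactly two vertices in one part. Hence $p(G)=4k^3+\sum_i p(G[V_i])$, which is \eqref{e:rec} because $n=4k$. A directed cycle that is not contained in one part meets all four parts. The statements about $G_j$ follow by induction.
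\end{proof}

All our upper bounds are instances of the following inequality.

\begin{lem}\label{l:main}
For every oriented graph $G$ on $n$ vertices and every $\theta\in[0,1]$,
$$(4+2\theta-\theta^2)\,p+8t-4\theta^2b\;\leq\;\frac{n^3-n}{3}.$$
\end{lem}

\begin{proof}[Proof of the bounds in Theorems~\ref{t:main} and~\ref{t:general} modulo Lemma~\ref{l:main}]
Take $\theta=1$. By \eqref{e:b},
$$5p\leq \frac{n^3-n}{3}+4b-8t\leq \frac{n^3-n}{3}+4t^*,$$
which is the bound in Theorem~\ref{t:main}.

Next take $\theta=\sqrt{2/3}$. Then $4\theta^2b\leq 8t$ by \eqref{e:b}, and $4+2\theta-\theta^2=(10+2\sqrt6)/3$. So $p\leq (n^3-n)/(10+2\sqrt6)$. Dividing by $\binom n3$ and letting $n\to\infty$ gives the upper bound on $i(\PP)$. The lower bound comes from Lemma~\ref{l:lower}.

Finally, take $\theta=2/3$. Using $b\leq 3t$ we get $\frac{44}{9}p+\frac83t\leq\frac13(n^3-n)$. If $t\geq (n^3-n)/360$, then $\frac{44}{9}p\leq\frac{44}{135}(n^3-n)$, that is, $p\leq (n^3-n)/15$.
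\end{proof}

\section{Proof of Lemma~\ref{l:main}}\label{s:upper}

\subsection{Directed triangles in the random tournament}

For a vertex $u$, let $\delta(u)$ be the expected out-degree of $u$ in $\T$ minus $(n-1)/2$. Computing the expected number of directed triangles of $\T$ in two ways gives an identity.

\begin{claim}\label{c:identity}
We have
$$\frac{n^3-n}{3}=8t+8p-4S+8\Phi+4\sum_{u\in V(G)}\delta(u)^2.$$
\end{claim}

\begin{proof}
Let $N$ be the number of directed triangles of $\T$. A triple spanning three arcs of $G$ is counted by $N$ exactly when it is a directed triangle of $G$. A triple spanning two arcs can be counted only if it is an induced path $x\to r\to y$, and then it is counted with probability $m(x,y)/d(xy)$. So the induced paths whose ends form a given non-edge $e=xy$ with $d(e)>0$ contribute
$$\frac{m(x,y)^2+m(y,x)^2}{d(e)}=d(e)-\frac{\sigma(e)}{2}$$
to $\E[N]$. The remaining triples are sparse. By \eqref{e:S},
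$$\E[N]=t+p-\frac S2+\sum_{\tau\text{ sparse}}c(\tau).$$

On the other hand, the variance of the out-degree of $u$ in $\T$ is the sum of $v(e)$ over the non-edges $e$ containing $u$. Every non-edge contains two vertices, so Lemma~\ref{l:KB} gives
$$\E[N]=\frac{n^3-n}{24}-\frac12\sum_{u}\delta(u)^2-\sum_{e\text{ non-edge}}v(e).$$
Equate the two expressions and multiply by $8$.
\end{proof}

\subsection{Contribution of sparse triples}

Let $\tau=\{x,y,y'\}$ be a sparse triple. We call $x$ an \emph{apex} of $\tau$ if it is adjacent to neither $y$ nor $y'$. A triple with one arc has one apex, and an independent triple has three. For an apex $x$, let
$$Z_x^+=M(x,y)\cap M(x,y'),\qquad Z_x^-=M(y,x)\cap M(y',x),\qquad Z_x=Z_x^+\cup Z_x^-.$$
These sets depend on $\tau$, which will be clear from the context. The set $Z_x$ consists of the vertices that are adjacent to all of $\tau$, and are joined to $y$ and $y'$ in one direction and to $x$ in the other. Consequently,
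\begin{equation}\label{e:disjoint}
Z_x\subseteq W(xy)\cap W(xy'),\quad\text{and the sets $Z_x$ of different apexes of $\tau$ are disjoint.}
\end{equation}
Define
$$a(\tau,x)=\frac{|Z_x^+|\,|Z_x^-|}{d(xy)\,d(xy')},$$
with $a(\tau,x)=0$ if the numerator vanishes.

\begin{claim}\label{c:apex}
Every sparse triple $\tau$ satisfies $c(\tau)\geq\sum_x a(\tau,x)$, where the sum is over the apexes of $\tau$.
\end{claim}

\begin{proof}
Let $x$ be an apex of $\tau=\{x,y,y'\}$ with $a(\tau,x)>0$. Let $A_x$ be the event that one of the following holds:
\begin{itemize}
\item $yy'$ is an arc of $\T$, the witness of $xy$ is in $Z_x^-$, and the witness of $xy'$ is in $Z_x^+$;
\item $y'y$ is an arc of $\T$, the witness of $xy'$ is in $Z_x^-$, and the witness of $xy$ is in $Z_x^+$.
\end{itemize}
In the first case $\T$ contains the arcs $xy$, $yy'$ and $y'x$, and in the second it contains their reverses. So $\tau$ spans a directed triangle whenever $A_x$ occurs.

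The two witnesses and the orientation of the pair $\{y,y'\}$ are independent. Given either orientation, $A_x$ has probability $a(\tau,x)$. Hence $\Pr[A_x]=a(\tau,x)$.

If $x$ and $y$ are two such apexes, then $A_x$ requires the witness of $xy$ to lie in $Z_x$, while $A_y$ requires it to lie in $Z_y$. By \eqref{e:disjoint} these events are disjoint, and the claim follows.
\end{proof}

For a $2$-path $\pi=(z,x,r)$, let $Y(\pi)$ be the set of vertices $y\in M(r,z)$ that are non-adjacent to $x$. Equivalently, $y\in Y(\pi)$ if and only if $xy$ is a non-edge, $r\in M(x,y)$ and $z\in M(y,x)$. In particular $d(xy)>0$ for such $y$, and we may define
$$s(\pi)=\sum_{y\in Y(\pi)}\frac{2}{d(xy)}.$$

\begin{claim}\label{c:squares}
We have $8\Phi\geq\sum_\pi s(\pi)^2$, where the sum is over all $2$-paths of $G$.
\end{claim}

\begin{proof}
Expand the squares. Fix a vertex $x$ and an ordered pair $(y,y')$ such that $xy$ and $xy'$ are non-edges with $d(xy),d(xy')>0$. A $2$-path $\pi=(z,x,r)$ has $y,y'\in Y(\pi)$ if and only if $r\in M(x,y)\cap M(x,y')$ and $z\in M(y,x)\cap M(y',x)$. Each such $\pi$ contributes $4/(d(xy)d(xy'))$.

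If $y=y'$, the total is $4v(xy)$ by \eqref{e:v}, and each non-edge with $d>0$ arises twice in this way. If $y\neq y'$, the total is $4a(\{x,y,y'\},x)$, and the pair $(y',y)$ gives the same amount. Therefore
\begin{equation}\label{e:expand}
\sum_\pi s(\pi)^2=8\sum_{\substack{e\text{ non-edge}\\ d(e)>0}}v(e)\;+\;8\sum_{\tau\text{ sparse}}\;\sum_{x\text{ apex of }\tau}a(\tau,x).
\end{equation}
By Claim~\ref{c:apex}, the right side is at most $8\Phi$.
\end{proof}

\subsection{Contribution of directed four-cycles}

We now group the $2$-paths by their ends. For a pair $f=\{r,z\}$ of distinct vertices, adjacent or not, let $Q(f)$ be the sum of $s(\pi)^2$ over the $2$-paths $\pi$ whose set of ends is $f$. Let
$$w(f)=\sum_{(x,y)}\frac{2}{d(xy)},$$
where the sum is over all $x\in M(z,r)$ and $y\in M(r,z)$ such that $xy$ is a non-edge. Summing first over $y$, or first over $x$, we obtain
\begin{equation}\label{e:margins}
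\sum_{x\in M(z,r)}s(z,x,r)=w(f)=\sum_{y\in M(r,z)}s(r,y,z).
\end{equation}
A non-edge $e=xy$ contributes to $w(f)$ for exactly $m(x,y)m(y,x)$ pairs $f$, and so contributes $\sigma(e)/2$ in total. Thus
\begin{equation}\label{e:total}
\sum_f w(f)=\frac S2.
\end{equation}

\begin{claim}\label{c:nonedge}
If $f$ is a non-edge, then $Q(f)\geq 4\theta w(f)-\theta^2\sigma(f)$.
\end{claim}

\begin{proof}
Let $f=\{r,z\}$, $m_1=m(z,r)$ and $m_2=m(r,z)$. If $d(f)=0$, both sides vanish. Otherwise put
\begin{equation}\label{e:lambda}
\lambda_1=\frac{2\theta m_2}{m_1+m_2}\qquad\text{and}\qquad\lambda_2=\frac{2\theta m_1}{m_1+m_2}.
\end{equation}
Apply Lemma~\ref{l:square} with $\lambda_1$ to the $m_1$ terms on the left of \eqref{e:margins}, and with $\lambda_2$ to the $m_2$ terms on the right. This gives
$$Q(f)\geq 2(\lambda_1+\lambda_2)w(f)-m_1\lambda_1^2-m_2\lambda_2^2=4\theta w(f)-\theta^2\sigma(f).\qedhere$$
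\end{proof}

For an adjacent pair $f$, let $b(f)$ be the number of directed triangles in which the arc on $f$ is bypassed. Then $\sum_f b(f)=b$.

\begin{claim}\label{c:arc}
If $f$ is an adjacent pair, then $Q(f)\geq 4\theta w(f)-4\theta^2b(f)$. The inequality is strict if $b(f)>0$.
\end{claim}

\begin{proof}
Let $f=\{r,z\}$ with $z\to r$. Every $y\in M(r,z)$ forms a directed triangle with $z$ and $r$, and $s(r,y,z)>0$ if and only if $zr$ is bypassed in this triangle. So the sum on the right of \eqref{e:margins} has exactly $b(f)$ nonzero terms. By Lemma~\ref{l:square} with $\lambda=2\theta$, the sum of their squares is at least $4\theta w(f)-4\theta^2b(f)$. If $b(f)>0$, then $w(f)>0$, and the terms on the left of \eqref{e:margins} add a positive amount to $Q(f)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:main}]
Sum Claims~\ref{c:nonedge} and~\ref{c:arc} over all pairs. By Claim~\ref{c:squares} and \eqref{e:total},
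$$8\Phi\geq\sum_f Q(f)\geq(2\theta-\theta^2)S-4\theta^2b.$$
Substituting this into Claim~\ref{c:identity} and rearranging, we get
\begin{equation}\label{e:final}
\frac{n^3-n}{3}\geq(4+2\theta-\theta^2)\,p+8t-4\theta^2b+(4-2\theta+\theta^2)(p-S)+4\sum_u\delta(u)^2.
\end{equation}
Since $S\leq p$ by \eqref{e:S}, the last two terms are non-negative.
\end{proof}

\section{The case of equality}\label{s:equality}

By Lemma~\ref{l:lower}, the graphs $G_j$ attain the bound in Theorem~\ref{t:main}. For the converse, assume throughout this section that $n\geq2$, $t^*=0$ and $p=(n^3-n)/15$. We first record what the proof of Lemma~\ref{l:main} yields.

\begin{claim}\label{c:tight}
The following hold.
\begin{enumerate}
\item[(a)] $G$ has no directed triangle.
\item[(b)] Every non-edge $xy$ satisfies $m(x,y)=m(y,x)\geq1$.
\item[(c)] Every vertex of $G$ has equal in-degree and out-degree.
\item[(d)] Every $2$-path $\pi$ with non-adjacent ends satisfies $s(\pi)=1$.
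\item[(e)] Every sparse triple $\tau$ satisfies $\sum_x a(\tau,x)=1/4$.
\end{enumerate}
\end{claim}

\begin{proof}
Take $\theta=1$ in \eqref{e:final}. As $b\leq 2t$, we must have $b=2t$, $S=p$ and $\delta(u)=0$ for all $u$. Moreover, equality holds in Claim~\ref{c:squares}, and in Claims~\ref{c:nonedge} and~\ref{c:arc} for every pair.

Equality in Claim~\ref{c:arc} gives $b=0$, and so $t=0$. By \eqref{e:expand} and \eqref{e:v}, equality in Claim~\ref{c:squares} implies that $d(e)>0$ for every non-edge $e$, and that Claim~\ref{c:apex} is tight for every sparse triple. Together with $S=p$, this gives (b).

By (b), each orientation of each non-edge has probability $1/2$. So (c) follows from $\delta(u)=0$, and (e) follows because $c(\tau)=1/4$ for every sparse triple $\tau$. Finally, $\lambda_1=\lambda_2=1$ in \eqref{e:lambda}, so the equality case of Lemma~\ref{l:square} gives (d).
\end{proof}

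For a non-edge $e=xy$, write $m(e)$ for the common value in (b). If $r\in M(x,y)$ and $z\in M(y,x)$, then $r$ and $z$ are non-adjacent by (a). In this case we say that the non-edges $xy$ and $rz$ are \emph{opposite}. This relation is symmetric, and by (b) every non-edge has an opposite.

\begin{claim}\label{c:opposite}
Opposite non-edges $e$ and $f$ satisfy $m(e)=m(f)$.
\end{claim}

\begin{proof}
Let $f=rz$ be a non-edge. For every $x\in M(z,r)$, Claim~\ref{c:tight}(d) gives $\sum_{y\in M(r,z)}1/m(xy)=1$. Summing over $x$, we see that the average of $1/m(e)$ over the $m(f)^2$ non-edges $e$ opposite to $f$ equals $1/m(f)$. Thus $1/m$ is a harmonic function on the finite graph defined by the relation of being opposite. By the maximum principle it is constant on each component.
\end{proof}

\begin{claim}\label{c:nested}
Let $x$ be an apex of a sparse triple $\tau=\{x,y,y'\}$.
\begin{enumerate}
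\item[(a)] We have $|Z_x^+|=|Z_x^-|$.
\item[(b)] If $y$ and $y'$ are adjacent, then $Z_x=W(xy)=W(xy')$.
\item[(c)] If $Z_x\neq\emptyset$ and $m(xy)=m(xy')$, then $Z_x=W(xy)=W(xy')$.
\end{enumerate}
In cases (b) and (c) it follows that $M(x,y)=M(x,y')$ and $M(y,x)=M(y',x)$.
\end{claim}

\begin{proof}
Let $B_x$ be the event that the witnesses of $xy$ and $xy'$ both lie in $Z_x$, and define such an event for each apex of $\tau$. These events are disjoint by \eqref{e:disjoint}, and
$$\Pr[B_x]=\frac{(|Z_x^+|+|Z_x^-|)^2}{d(xy)\,d(xy')}\geq 4a(\tau,x).$$
By Claim~\ref{c:tight}(e), equality holds here, which is (a), and one of the events occurs for every choice of witnesses. If $y$ and $y'$ are adjacent, then $x$ is the only apex, so $B_x$ always occurs. This proves (b).

For (c) we may assume that $\tau$ is independent. If $Z_x$, $Z_y$ and $Z_{y'}$ were all non-empty, we could choose the witnesses of $xy$, $yy'$ and $y'x$ in these three sets respectively, and none of the events would occur. So by symmetry we may assume that $Z_{y'}=\emptyset$. Choose the witness of $xy$ in $Z_x$. Then neither $B_y$ nor $B_{y'}$ occurs, so $B_x$ occurs whatever the witness of $xy'$ is. Hence $W(xy')=Z_x\subseteq W(xy)$, and these sets have the same size.
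\end{proof}

Let $k$ be the maximum of $m(e)$ over all non-edges $e$, which exist because $p>0$. Choose a directed cycle $x_0\to r_0\to y_0\to z_0\to x_0$ such that $x_0y_0$ is a non-edge with $m(x_0y_0)=k$, and put
$$V_1=M(z_0,r_0),\quad V_2=M(x_0,y_0),\quad V_3=M(r_0,z_0),\quad V_4=M(y_0,x_0).$$
Indices are taken modulo $4$. By Claim~\ref{c:opposite}, each of these sets has size $k$. Let $K$ be their union.

\begin{claim}\label{c:block}
For every $i$, any $x\in V_i$ and $y\in V_{i+2}$ form a non-edge with $M(x,y)=V_{i+1}$.
\end{claim}

\begin{proof}
For all $x\in V_1$ and $y\in V_3$, the pair $xy$ is a non-edge opposite to $r_0z_0$, so $m(xy)=k$. If $y,y'\in V_3$ are distinct, then $x$ is an apex of $\{x,y,y'\}$ and $r_0\in Z_x$. By Claim~\ref{c:nested}(c), the sets $M(x,y)$ and $M(y,x)$ do not depend on $y\in V_3$. In the same way they do not depend on $x\in V_1$. As $x_0\in V_1$ and $y_0\in V_3$, they are equal to $V_2$ and $V_4$. This proves the claim for odd $i$. For even $i$, exchange the roles of $x_0y_0$ and $r_0z_0$.
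\end{proof}

In particular, the four sets are pairwise disjoint, $V_1\to V_2\to V_3\to V_4\to V_1$, and there are no other arcs between them.

\begin{claim}\label{c:spanning}
We have $K=V(G)$.
\end{claim}

\begin{proof}
Suppose first that some $u\notin K$ has a non-neighbor $x\in K$, say $x\in V_1$. Let $y\in V_3$ and consider the sparse triple $\{x,y,u\}$. If $Z_x\neq\emptyset$, then by Claim~\ref{c:nested}(a) there are $r\in Z_x^+\subseteq V_2$ and $z\in Z_x^-\subseteq V_4$. But then $u\in M(r,z)=V_3$, a contradiction. So $Z_x=\emptyset$, and $u$ is non-adjacent to $y$ by Claim~\ref{c:nested}(b). The same argument now gives $Z_y=\emptyset$. A vertex of $V_2\cup V_4=W(xy)$ adjacent to $u$ would belong to $Z_x\cup Z_y$. As $y$ was arbitrary, $u$ has no neighbor in $V_2\cup V_3\cup V_4$. Repeating the argument from a vertex of $V_3$ shows that $u$ has no neighbor in $K$.

The underlying graph of $G[K]$ is connected. So by Claim~\ref{c:nested}(b), the sets $M(u,x)$ and $M(x,u)$ are the same for all $x\in K$. Choose $r$ in the first set and $z$ in the second. Then $rz$ is a non-edge with $K\subseteq M(r,z)$, contrary to the maximality of $k$.

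Thus every $u\notin K$ is adjacent to all of $K$. By Claim~\ref{c:block}, $u\notin W(xy)$ whenever $x\in V_i$ and $y\in V_{i+2}$. So all arcs between $u$ and $V_1\cup V_3$ have the same direction, and the same is true of the arcs between $u$ and $V_2\cup V_4$. These two directions agree, since $G$ has no directed triangle. Therefore $V(G)\setminus K$ splits into sets $A$ and $B$ with $A\to K\to B$.

For $u\in A$ and $u'\in B$ we have $K\subseteq M(u,u')$, so $u$ and $u'$ are adjacent by the maximality of $k$. As there is no directed triangle, $A\to B$. Hence $A\to V(G)\setminus A$ and $V(G)\setminus B\to B$. By Claim~\ref{c:tight}(c), equally many arcs enter and leave any set of vertices, so $A$ and $B$ are empty.
\end{proof}

\begin{proof}[Proof of the equality statement in Theorem~\ref{t:main}]
We use induction on $n$, the case $n=1$ being trivial. For $n\geq2$, Claims~\ref{c:block} and~\ref{c:spanning} show that Lemma~\ref{l:lower} applies to $V_1,\ldots,V_4$. No $G[V_i]$ has a directed triangle, so every term on the right of \eqref{e:rec} is non-negative by the bound already proved. The left side is zero, so every term is zero. By induction, $k=4^j$ for some $j$ and each $G[V_i]$ is isomorphic to $G_j$. Hence $G$ is isomorphic to $G_{j+1}$.
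\end{proof}

\section{Concluding remarks}\label{s:remarks}

\subsubsection*{The remaining gap}

By Theorems~\ref{t:main} and~\ref{t:general}, a counterexample to Conjecture~\ref{conj} would have to contain surrounded triangles, and yet have fewer than $(n^3-n)/360$ directed triangles in total. The obstacle can be read off Lemma~\ref{l:main} with $\theta=1$: a directed triangle gains $8$, while each of its bypassed arcs costs $4$.

Some terms that we discarded may help to close the gap. In Claim~\ref{c:arc} we did not use the $2$-paths that run parallel to the arc. Also, Claim~\ref{c:apex} gives nothing for a sparse triple unless two of its non-edges have common possible witnesses in both directions. We have not been able to show that these terms always pay for the third bypassed arc.

\subsubsection*{Other orders and longer paths}

Oriented graphs without directed triangles form a hereditary class. So Theorem~\ref{t:main} and averaging over induced subgraphs of $G_j$ show that the maximum density of $\PP$ in this class tends to $2/5$. We have determined the exact maximum only when $n$ is a power of $4$. Choi, Lidick\'y and Pfender~\cite{CLP} conjecture that, for every $n$, the number of induced directed paths on $k$ vertices is maximized by an iterated balanced blow-up of the directed cycle of length $k+1$. It would be interesting to find an analogue of Lemma~\ref{l:main} for $k\geq4$.

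\end{document}
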